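\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{tikz-cd,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Obj}{Obj}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\begin{document}
\title[A short proof of coherence for monoidal $G$-categories]
{A short proof of coherence for monoidal $G$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

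\begin{abstract}
We give a short proof of Galindo's theorem that every group action on a monoidal category is equivalent to a strict one. The strict model is a category of words, and the equations of the action all follow from one uniqueness lemma. Coherence for braided $G$-crossed categories is deduced.
\end{abstract}
\maketitle

\section{Introduction}

When a group $G$ acts on a monoidal category $\C$, the functors $g_*$ usually preserve the tensor product only up to isomorphism, and $g_*h_*$ is usually only isomorphic to $(gh)_*$. A monoidal category with such an action is called a monoidal $G$-category, and it is strict if these isomorphisms are identities. Mac Lane's theorem allows one to discard the associativity constraint of a monoidal category. The following theorem of Galindo \cite[Theorem 1.1]{Gal} does the same for the constraints of an action.

\begin{theorem}[Coherence for monoidal $G$-categories]\label{main}
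For any group $G$ and any monoidal $G$-category $\C$, there are a strict monoidal $G$-category $\tC$ and an equivalence of monoidal $G$-categories $\tC\to\C$.
\end{theorem}

The aim of this paper is a simpler proof. The objects of $\tC$ are words in letters $(k,X)$, where $k\in G$ and $X\in\C$. A monoidal functor defined on words can be made strict in exactly one way, once we say what is to happen to the letters (Lemma \ref{key}). Existence produces the functors $T_g$ by which $G$ acts. Uniqueness reduces both the equation $T_gT_h=T_{gh}$ and the equivariance of $\tC\to\C$ to a comparison on a single letter, and that comparison is, word for word, the associativity axiom of the given action.

The proof in \cite{Gal} first normalizes the action. It then takes as objects the families $(L_g)_{g\in G}$ with isomorphisms $g_*L_h\to L_{gh}$ subject to a cocycle condition, and checks by computation that these families and their morphisms form a strict monoidal category. Such families are also used by Shinder \cite{Shi} for categories without a tensor product, and by Bernaschini, Galindo and Mombelli \cite{BGM} for 2-categories. For other crossed versions of the theorem see \cite{Oik,GRW}. In our proof there is no normalization, and the objects satisfy no condition that has to be preserved.

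The ingredients have a history. Strictification by words is due to Mac Lane \cite[XI.3]{CWM}. Our $\tC$ is the category that the general coherence theorem of Power \cite{Pow} and Lack \cite{Lack} would produce for the 2-monad $\mathcal{A}\mapsto\coprod_{n}(G\times\mathcal{A})^n$. To apply that theorem, however, one must first make $\C$ a pseudoalgebra, by constructing constraints for all words and proving that they are coherent. The existence half of Lemma \ref{key} is also known in various forms: it is related to the flexibility of free algebras \cite{BKP}, a version with finitely many letters is in \cite{MRT}, and \cite{BGM} uses a version to make each $g_*$ strict before passing to families. The uniqueness half is modelled on the unique lifting property in Power's argument. Our contribution is to apply it directly to the functors $g_*$, so that neither families nor pseudoalgebras are needed. No result of these papers on actions or 2-monads is used below.

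Coherence for braided $G$-crossed categories was obtained by M\"uger for fusion categories in characteristic zero and finite $G$ \cite[Appendix 5]{Tur}, and by Galindo in general. We recover the general statement as Theorem \ref{braided}.

Sections 2 and 3 only recall definitions. Theorem \ref{main} is proved in Section 4, where we also show that $\C\mapsto\tC$ is a left 2-adjoint. Section 5 treats $G$-crossed and braided $G$-crossed categories.

\section{Preliminaries and notation}

As in \cite{Gal}, monoidal categories are assumed to be strict, so that their objects form a (possibly large) monoid. Nothing is lost: every monoidal category is monoidally equivalent to a strict one \cite[XI.3, Theorem 1]{CWM}, and an action is carried along a monoidal equivalence by conjugation. For a natural transformation $\alpha$ and a functor $K$, we write $K\alpha$ and $\alpha K$ for the transformations with components $K(\alpha_X)$ and $\alpha_{K(X)}$.

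\subsection{Monoidal functors}
A \emph{monoidal functor} is a functor $F$ with natural isomorphisms $F_2(X,Y):F(X\ot Y)\to F(X)\ot F(Y)$ and an isomorphism $F_0:F(\one)\to\one$ such that
\begin{gather}
(F_2(X,Y)\ot\id)\,F_2(X\ot Y,Z)=(\id\ot F_2(Y,Z))\,F_2(X,Y\ot Z),\label{Fass}\\
(F_0\ot\id)\,F_2(\one,X)=\id_{F(X)}=(\id\ot F_0)\,F_2(X,\one).\label{Funit}
\end{gather}
It is \emph{strict} if $F_2$ and $F_0$ are identities. A natural transformation $\alpha:F\to L$ between monoidal functors is \emph{monoidal} if
\begin{equation}\label{montr}
L_2(X,Y)\,\alpha_{X\ot Y}=(\alpha_X\ot\alpha_Y)\,F_2(X,Y),\qquad L_0\,\alpha_\one=F_0.
\end{equation}
Monoidal categories, functors and transformations form a 2-category. In particular, composites and inverses of monoidal natural isomorphisms are monoidal, and so are $K\alpha$ and $\alpha K$ when $K$ and $\alpha$ are.

\section{$G$-categories}

A \emph{monoidal $G$-category} is a monoidal category $\C$ together with a monoidal functor from the discrete monoidal category $G$ to the category of monoidal endofunctors of $\C$. This amounts to monoidal functors $g_*:\C\to\C$ and monoidal natural isomorphisms
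\[
\mu^{g,h}:g_*h_*\to(gh)_*,\qquad \iota:\Id\to e_*,
\]
such that, for all $g,h,k\in G$ and $X\in\C$,
\begin{gather}
\mu^{gh,k}_X\circ\mu^{g,h}_{k_*X}=\mu^{g,hk}_X\circ g_*(\mu^{h,k}_X),\label{pent}\\
\mu^{e,k}_X\circ\iota_{k_*X}=\id=\mu^{k,e}_X\circ k_*(\iota_X).\label{unit}
\end{gather}
We write $\psi^g$ for $(g_*)_2$. Our $\mu^{g,h}$ is the inverse of the constraint $\phi(g,h)$ of \cite{Gal}. The monoidal $G$-category is \emph{strict} if every $g_*$ is strict and all $\mu^{g,h}$ and $\iota$ are identities.

A \emph{monoidal $G$-functor} $\C\to\D$ is a monoidal functor $F$ with monoidal natural isomorphisms $\eta^g:g_*F\to Fg_*$ such that
\begin{equation}\label{Gfun}
\eta^{gh}\circ\mu^{g,h}F=F\mu^{g,h}\circ\eta^gh_*\circ g_*\eta^h,\qquad
\eta^e\circ\iota F=F\iota .
\end{equation}
It is an \emph{equivalence of monoidal $G$-categories} if the underlying functor is an equivalence, and it is \emph{strict} if $F$ is strict and all $\eta^g$ are identities. Its composite with a monoidal $G$-functor $(K,\kappa)$ is $KF$, with constraints $K\eta^g\circ\kappa^gF$. A \emph{$G$-transformation} $(F,\eta)\to(L,\chi)$ is a monoidal natural transformation $\alpha$ with $\alpha g_*\circ\eta^g=\chi^g\circ g_*\alpha$ for all $g$.

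\section{Coherence for monoidal $G$-categories}

Let $\C$ be a monoidal $G$-category. Let $W$ be the free monoid on the \emph{letters} $(k,X)$, with $k\in G$ and $X\in\Obj(\C)$, and let $E:W\to\Obj(\C)$ be the homomorphism with $E(k,X)=k_*X$. Define $\tC$ by
\[
\Obj(\tC)=W,\qquad \Hom_{\tC}(v,w)=\Hom_\C(Ev,Ew).
\]
Words are tensored by concatenation, and morphisms are composed and tensored in $\C$. Thus $\tC$ is a strict monoidal category, and $E$ is a fully faithful strict monoidal functor $\tC\to\C$. It is an equivalence, because $X\cong e_*X=E(e,X)$.

\begin{lem}\label{key}
Let $\W$ be a monoidal category whose monoid of objects is free, $F:\W\to\C$ a monoidal functor, and $E:\B\to\C$ any fully faithful strict monoidal functor. For each letter $s$ of $\W$, fix an object $t_s\in\B$ and an isomorphism $a_s:F(s)\to E(t_s)$. Then there is exactly one pair $(T,\gamma)$, consisting of a strict monoidal functor $T:\W\to\B$ and a monoidal natural isomorphism $\gamma:F\to ET$, such that $T(s)=t_s$ and $\gamma_s=a_s$ for all letters $s$.
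\end{lem}

\begin{proof}
The triples $(w,t,a)$, with $w\in\W$, $t\in\B$ and $a:F(w)\to E(t)$ an isomorphism, form a monoid under
\[
(w,t,a)(w',t',a')=\big(w\ot w',\ t\ot t',\ (a\ot a')\,F_2(w,w')\big).
\]
Indeed, associativity is \eqref{Fass} followed by $a\ot a'\ot a''$, and $(\one,\one,F_0)$ is a unit by \eqref{Funit}. By \eqref{montr}, what is required of $(T,\gamma)$ on objects is that $w\mapsto(w,Tw,\gamma_w)$ be a homomorphism to this monoid with $s\mapsto(s,t_s,a_s)$. By freeness there is exactly one homomorphism with these values, and its first coordinate is the identity because it fixes the letters.

For a morphism $f:v\to w$, naturality of $\gamma$ means that
\begin{equation}\label{Tf}
ET(f)=\gamma_w\,F(f)\,\gamma_v^{-1}.
\end{equation}
Since $E$ is fully faithful, this determines $T(f)$ and makes $T$ a functor. Finally, $T$ is strict monoidal: for $f':v'\to w'$, naturality of $F_2$ gives
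\[
ET(f\ot f')=(\gamma_w\ot\gamma_{w'})(Ff\ot Ff')(\gamma_v\ot\gamma_{v'})^{-1}=E(Tf\ot Tf').\qedhere
\]
\end{proof}

For each $g\in G$, apply the lemma with $\W=\B=\tC$ and $F=g_*E$. We obtain a strict monoidal functor $T_g:\tC\to\tC$ and a monoidal natural isomorphism $\gamma^g:g_*E\to ET_g$ with
\[
T_g(k,X)=(gk,X),\qquad \gamma^g_{(k,X)}=\mu^{g,k}_X:g_*k_*X\to(gk)_*X.
\]
Theorem \ref{main} is contained in the next statement.

\begin{theorem}\label{precise}
The functors $T_g$ make $\tC$ a strict monoidal $G$-category, and $(E,\gamma):\tC\to\C$ is an equivalence of monoidal $G$-categories.
\end{theorem}

\begin{proof}
The strict monoidal functors $T_{gh}$ and $T_gT_h$ agree on letters. Consider the two monoidal natural isomorphisms
\[
\begin{tikzcd}[column sep=large,row sep=tiny]
g_*h_*E \arrow{r}{\mu^{g,h}E} & (gh)_*E \arrow{r}{\gamma^{gh}} & ET_{gh},\\
g_*h_*E \arrow{r}{g_*\gamma^h} & g_*ET_h \arrow{r}{\gamma^gT_h} & ET_gT_h.
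\end{tikzcd}
\]
Their components at a letter $(k,X)$ are the two sides of \eqref{pent}. The uniqueness in Lemma \ref{key}, for $F=g_*h_*E$, therefore gives
\begin{equation}\label{cocycle}
T_{gh}=T_gT_h,\qquad \gamma^{gh}\circ\mu^{g,h}E=\gamma^gT_h\circ g_*\gamma^h .
\end{equation}
Likewise $T_e$ fixes the letters, and $\gamma^e\circ\iota E:E\to ET_e$ is the identity on letters by \eqref{unit}. Uniqueness for $F=E$ gives
\[
T_e=\Id,\qquad \gamma^e\circ\iota E=\id.
\]
The equations on the left say that the action is strict, and those on the right are the axioms \eqref{Gfun} for $(E,\gamma)$. We already know that $E$ is an equivalence.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{linear}
Inverses in $G$ were not used, so the theorem holds for monoids. If $\C$ and the functors $g_*$ are linear over a commutative ring, then so are $\tC$, $E$ and, by \eqref{Tf}, the functors $T_g$. In particular, the theorem holds within the class of fusion categories and within the class of finite tensor categories.
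\end{remark}

The same lemma gives a universal property of the kind stated in \cite[Section 4]{Gal}; compare also \cite{Lack}. For this statement only, we follow \cite{Gal} in taking $\iota=\id$ in all actions.

\begin{corollary}
The inclusion of the 2-category of strict monoidal $G$-categories and strict monoidal $G$-functors into the 2-category of all monoidal $G$-categories and monoidal $G$-functors has a strict left 2-adjoint $\C\mapsto\tC$. The components of its unit are equivalences.
\end{corollary}

\begin{proof}
Put $J(X)=(e,X)$ and $J(f)=f$, so that $EJ=\Id$. The identity morphisms of $\C$ provide constraints $J_2$, $J_0$ and $\kappa^g_X:(g,X)\to(e,g_*X)$ for $J$, and also an isomorphism $\epsilon:JE\to\Id$. Applying the faithful functor $E$, we see that $(J,\kappa)$ is a monoidal $G$-functor, that $EJ=\Id$ as monoidal $G$-functors, and that $\epsilon$ is a $G$-transformation. So $J$ is an equivalence in the larger 2-category, and composition with $J$ is bijective on $G$-transformations. It remains to show that a monoidal $G$-functor $(F,\eta):\C\to\B$, with $\B$ strict, equals $KJ$ for exactly one strict monoidal $G$-functor $K$.

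Lemma \ref{key}, applied to $FE$ and $\Id_\B$, gives a strict monoidal functor $K$ and a monoidal natural isomorphism $\theta:FE\to K$ with
\[
K(h,X)=h_*F(X),\qquad \theta_{(h,X)}=(\eta^h_X)^{-1}.
\]
By \eqref{Gfun}, the pairs $(g_*K,\ g_*\theta)$ and $(KT_g,\ \theta T_g\circ F\gamma^g\circ\eta^gE)$ agree on letters, so they are equal. Hence $K$ is a strict monoidal $G$-functor and $\theta$ is a $G$-transformation. As $\theta J:F\to KJ$ has identity components, $F=KJ$.

If $K'$ is another solution, then $\eta^h=K'\kappa^h$. Since $\epsilon_{(h,X)}=(\kappa^h_X)^{-1}$, the pair $(K',K'\epsilon)$ agrees with $(K,\theta)$ on letters. Hence $K'=K$.
\end{proof}

\section{Coherence for braided $G$-crossed categories}

\subsection{$G$-crossed monoidal categories}

\begin{defin}
A \emph{$G$-crossed monoidal category} is a monoidal $G$-category with a decomposition $\C=\coprod_{g\in G}\C_g$ such that
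\[
\one\in\C_e,\qquad \C_g\ot\C_h\subset\C_{gh},\qquad g_*(\C_h)\subset\C_{ghg^{-1}}.
\]
For linear abelian categories, the coproduct means the direct sum. Equivalences of $G$-crossed monoidal categories are equivalences of monoidal $G$-categories that preserve degrees.
\end{defin}

\begin{corollary}[Coherence for $G$-crossed monoidal categories]\label{crossed}
If $\C$ is $G$-crossed, then $\tC$ is a strict $G$-crossed monoidal category and $(E,\gamma)$ is an equivalence of $G$-crossed monoidal categories. The same holds in the linear setting.
\end{corollary}

\begin{proof}
Let $\tC_g$ be the full subcategory of words $w$ with $Ew\in\C_g$. These subcategories decompose $\tC$ because $E$ is an equivalence, and they satisfy the first two conditions because $E$ is strict monoidal. The third follows from $ET_gw\cong g_*Ew$. For linearity, see Remark \ref{linear}.
\end{proof}

\subsection{Braided $G$-crossed categories}

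\begin{defin}
A \emph{braided $G$-crossed category} is a $G$-crossed monoidal category with natural isomorphisms $c_{X,Y}:X\ot Y\to g_*Y\ot X$, for $X\in\C_g$ and $Y\in\C$, such that
\begin{align}
(\psi^g\ot\id)\,c_{X,Y\ot Z}&=(\id\ot c_{X,Z})(c_{X,Y}\ot\id),\label{B1}\\
c_{X\ot Y,Z}&=(\mu^{g,h}_Z\ot\id)(c_{X,h_*Z}\ot\id)(\id\ot c_{Y,Z}),\label{B2}\\
(\mu^{g,h}_Z\ot\id)\,\psi^g\,g_*(c_{Y,Z})&=(\mu^{ghg^{-1},g}_Z\ot\id)\,c_{g_*Y,g_*Z}\,\psi^g.\label{B3}
\end{align}
Here $X\in\C_g$ and $Z$ is arbitrary, while $Y$ is arbitrary in \eqref{B1} and lies in $\C_h$ in \eqref{B2} and \eqref{B3}. An equivalence $(F,\eta)$ of $G$-crossed monoidal categories is \emph{braided} if, for $X\in\C_g$,
\begin{equation}\label{BF}
F_2(g_*Y,X)\,F(c_{X,Y})=(\eta^g_Y\ot\id)\,c_{FX,FY}\,F_2(X,Y).
\end{equation}
\end{defin}

\begin{theorem}[Coherence for braided $G$-crossed categories]\label{braided}
If $\C$ is a braided $G$-crossed category, then the strict $G$-crossed monoidal category $\tC$ has a braiding for which $(E,\gamma)$ is a braided equivalence.
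\end{theorem}

\begin{proof}
We regard morphisms of $\tC$ as morphisms of $\C$, omit $E$ from subscripts, and write $gw$ for $T_gw$. Equation \eqref{BF} forces the definition
\[
\tc_{u,w}=(\gamma^g_w\ot\id)\,c_{u,w}\qquad(u\in\tC_g),
\]
and these isomorphisms are natural because $\gamma^g$ and $c$ are. We check the three axioms.

Let $u\in\tC_g$. Since $\gamma^g$ is monoidal, \eqref{B1} gives
\begin{align*}
\tc_{u,v\ot w}&=(\gamma^g_v\ot\gamma^g_w\ot\id)(\id\ot c_{u,w})(c_{u,v}\ot\id)\\
&=(\id\ot\tc_{u,w})(\tc_{u,v}\ot\id).
\end{align*}
Now let $v\in\tC_h$. By \eqref{B2}, \eqref{cocycle} and the naturality of $c$,
\begin{align*}
\tc_{u\ot v,w}&=\big(\gamma^g_{hw}\,g_*(\gamma^h_w)\ot\id\big)(c_{u,h_*Ew}\ot\id)(\id\ot c_{v,w})\\
&=(\tc_{u,hw}\ot\id)(\id\ot\tc_{v,w}).
\end{align*}
Finally, put $k=ghg^{-1}$, so that $gh=kg$. Then
\begin{align*}
T_g(\tc_{v,w})\,\gamma^g_{v\ot w}
&=\big(\gamma^g_{hw}\,g_*(\gamma^h_w)\ot\gamma^g_v\big)\,\psi^g\,g_*(c_{v,w})\\
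&=(\gamma^{gh}_w\,\mu^{g,h}_w\ot\gamma^g_v)\,\psi^g\,g_*(c_{v,w})\\
&=(\gamma^{kg}_w\,\mu^{k,g}_w\ot\gamma^g_v)\,c_{g_*Ev,\,g_*Ew}\,\psi^g\\
&=\big(\gamma^k_{gw}\,k_*(\gamma^g_w)\ot\gamma^g_v\big)\,c_{g_*Ev,\,g_*Ew}\,\psi^g\\
&=\tc_{gv,gw}\,\gamma^g_{v\ot w}.
\end{align*}
The first equality uses that $\gamma^g$ is natural and monoidal and that $\psi^g$ is natural. The second and fourth are \eqref{cocycle}, and the third is \eqref{B3}. The last uses the naturality of $c$ and, again, that $\gamma^g$ is monoidal. Hence $T_g(\tc_{v,w})=\tc_{gv,gw}$, which is \eqref{B3} for a strict action.
\end{proof}

\end{document}
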